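# Sitnikov oscillations and circular geodesics in a stationary dihole spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the geodesics around two counter-rotating Kerr–Newman black holes with opposite charges, held apart by a strut. For any non-zero spin, the only geodesics contained in the equatorial plane are radial. The circular, precessing and scattered equatorial orbits with angular momentum reported earlier are therefore not geodesics. Three further results are proved: (*i*) the Sitnikov oscillation between the holes is hyperbolic for all black-hole parameters and all bound energies, with an explicit bound independent of the energy; (*ii*) the strut deflects passing particles and photons by an angle fixed by the interaction force; and (*iii*) the circular orbits coming from infinity remain on the side of the hole against which they rotate. For wide separations their inner stable edge tends to the retrograde innermost stable circular orbit (ISCO) of that hole.

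## I. Introduction

Exact solutions with two black holes are among the few settings where strong-field motion around a binary can be treated without approximating the metric. Emparan and Teo [1] described static pairs with opposite charges, or diholes. Manko, Rabadán and Sanabria-Gómez [2] obtained their counter-rotating generalization, which is the spacetime considered here.

Its geodesics were explored numerically by Dubeibe and Sanabria-Gómez [3]. They classified the equatorial orbits and found an ISCO radius growing almost linearly with the separation. They also noticed an oscillation through the strut analogous to the Sitnikov problem, and conjectured that the conical singularity affects the photons that cross it.

Related results are known for other binaries. Coelho and Herdeiro [4] treated the equatorial circular orbits of static pairs with like charges. Nakashi and Igata [5] showed that the stable circular orbits of a wide Majumdar–Papapetrou pair leave the plane and end near each hole. For the same spacetime, Contopoulos and Papadaki [6] found numerically that the periodic orbits passing between the holes along hyperbola-like arcs are unstable. Broken reflection symmetry is known to displace circular orbits from the plane [7, 8]. Kagohashi, Suzuki and Tomizawa [9] observed numerically, for counter-rotating extremal Kaluza–Klein holes, that the outer family bends toward the retrograde hole.

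In the present paper we replace the equatorial classification of [3] by an exact one and settle the stability of the Sitnikov orbit over the whole black-hole family. To our knowledge, neither has been done for this solution.

Section II gives the solution and its closed form on the equatorial plane. Section III deals with equatorial geodesics and their stability. The strut and the circular orbits are treated in section IV, and section V concludes.

## II. The Stationary Dihole Solution

The line element is

$$ds^2=f^{-1}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right]-f(dt-\omega\,d\phi)^2 .$$

The holes are centered at $z=\pm\alpha$, with $\alpha=R/2$. They have mass $M$, angular momenta $\pm Ma$ and charges $\pm Q$. We set $M=1$, restoring it in the main formulas. Define

$$\epsilon=\frac{2a(\alpha^2-1)}{2(\alpha+1)+Q^2},\qquad K=\frac{Q^2(\alpha^2-1)}{(\alpha+1)^2+Q^2},\qquad k_1=\alpha^2-1,\qquad k_2=1-\sigma^2 .$$

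The formula of [2] for the horizon half-length $\sigma$ is equivalent to

$$\epsilon^2+\kappa^2=k_1k_2,\qquad \kappa^2:=K(k_1+k_2). \tag{1}$$

Unless stated otherwise, we assume $\alpha>1$ and $\sigma>0$, which is the black-hole range. Then $0\le k_2<1$.

Introduce $p_i,q_i$ through

$$\sqrt{\rho^2+(z-\alpha\pm\sigma)^2}=p_1\pm\sigma q_1,\qquad \sqrt{\rho^2+(z+\alpha\pm\sigma)^2}=p_2\pm\sigma q_2 .$$

The Ernst potentials are $\mathcal E=(A-B)/(A+B)$ and $\Phi=C/(A+B)$. After removing a common factor $16\alpha^2\sigma^2$ from the expressions of [2],

$$\begin{aligned}
A&=p_1p_2+(k_2-K)q_1q_2+\frac{1+K}{4\alpha^2}\left[(p_1-p_2)^2-\sigma^2(q_1-q_2)^2\right]+\frac{i\epsilon}{\alpha}(p_1q_2-p_2q_1),\\
B&=p_1+p_2-\frac{1-i\epsilon}{\alpha}(q_2-q_1),\\
C&=-\frac{Q(k_1+i\epsilon)}{\alpha(\alpha+1)(k_1+k_2)}\left[(k_1-i\epsilon)(p_1-p_2)-\alpha(k_2+i\epsilon)(q_1+q_2)\right].
\end{aligned}\tag{2}$$

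With $\chi=\operatorname{Im}\mathcal E$, the metric functions satisfy [2, 10]

$$f=\operatorname{Re}\mathcal E+|\Phi|^2,\qquad e^{2\gamma}=\frac{f\,|A+B|^2}{(p_1^2-\sigma^2q_1^2)(p_2^2-\sigma^2q_2^2)},$$

$$\omega_\rho=-\frac{\rho}{f^2}\left(\chi_z+2\operatorname{Im}\bar\Phi\Phi_z\right),\qquad \omega_z=\frac{\rho}{f^2}\left(\chi_\rho+2\operatorname{Im}\bar\Phi\Phi_\rho\right), \tag{3}$$

with $\omega\to0$ at infinity. Under $z\to-z$, the functions $\mathcal E,f,\gamma$ are even, while $\Phi,\omega$ are odd. Thus $(z,\phi)\to(-z,-\phi)$ is an isometry.

On the plane $z=0$ we have $p_1=p_2=:x\ge\alpha$ and $q_2=-q_1=\alpha/x$. Let

$$u=x+1,\qquad y=x^2-1,\qquad \xi=x/u,\qquad N=y^2+\epsilon^2,\qquad D=u^4+\epsilon^2,$$

$$P=(x^2-\alpha^2)(x^2-\sigma^2),\qquad S=x^4-\alpha^2\sigma^2 .$$

By (1), the expressions (2) factorize:

$$A\pm B=\frac{(y+i\epsilon)\left[(x\pm1)^2+i\epsilon\right]}{x^2},\qquad C=0,\qquad |C_z|^2=\frac{4\kappa^2x^2N}{S^2}.$$

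Hence, on the plane,

$$\rho^2=\frac{P}{x^2},\qquad \mathcal E=\frac{(x-1)^2+i\epsilon}{(x+1)^2+i\epsilon},\qquad f=\frac ND,\qquad \chi=\frac{4\epsilon x}{D},$$

$$e^\gamma=\frac NS,\qquad \Psi:=e^{-2\gamma}|\Phi_z|^2=\frac{4\kappa^2x^6}{N^2D},\qquad \rho\rho_x=\frac{S}{x^3}. \tag{4}$$

Equation (1) gives $\epsilon^2\le k_1\le y$. Therefore

$$f_x=\frac{4\left[u^4y-\epsilon^2(u^3-xy)\right]}{D^2}>0,\qquad f_x\le|\mathcal E_x|=\frac{4\sqrt N}{D}\le\frac4{x^2}. \tag{5}$$

So $f$ increases from $f_0=f(\alpha)$ at the strut to $1$ at infinity. Since $y^2<u^4$, we have $f_0\ge(\alpha-1)^2/(\alpha+1)^2$.

## III. Equatorial Geodesic Motion

### A. Geodesics contained in the plane

Let $E$ and $L$ be the conserved energy and angular momentum, with $\delta=1$ for massive particles and $\delta=0$ for photons. Then $\dot\phi=f(L-E\omega)/\rho^2$, and the $(\rho,z)$ motion follows from

$$2H=fe^{-2\gamma}(p_\rho^2+p_z^2)+\frac{f(L-E\omega)^2}{\rho^2}-\frac{E^2}{f}=-\delta. \tag{6}$$

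In [3] the equatorial problem was obtained by setting $z=0$, and hence $\omega=0$, in the Lagrangian. This omits the vertical equation, which contains $\omega_z$.

**Theorem 1.** *If $a\ne0$, a timelike or null geodesic tangent to the plane $z=0$ at $\rho>0$ remains in it if and only if $L=0$.*

*Proof.* At $z=\dot z=0$, Eq. (6) gives $\ddot z=f^2e^{-2\gamma}EL\,\omega_z/\rho^2$. By (3) and (4),

$$\ddot z=e^{-2\gamma}EL\,\frac{\chi_\rho}{\rho}=-4\epsilon EL\,\frac{x^3S\left[u^3(3x-1)-\epsilon^2\right]}{N^2D^2}. \tag{7}$$

The bracket is positive because $\epsilon^2\le y<u^2$. Also $E>0$, because $f>0$ on the plane. Thus $\ddot z$ has the sign of $-aL$ and vanishes only for $L=0$. In that case $z\equiv0$ solves the vertical equation. ∎

The equatorial orbits with $L\ne0$ of [3], and the ISCO curves derived from them, are therefore geodesics only when $a=0$.

The remaining orbits are radial. With $d\lambda=e^\gamma d\rho=N\,dx/(x^2\sqrt P)$, they obey

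$$\dot\lambda^2=E^2-\delta f. \tag{8}$$

By (5), photons and particles with $E\ge1$ escape. Particles with $f_0<E^2<1$ oscillate between the strut and a turning point $x_E$. This is the Sitnikov orbit. In the $(\rho,z)$ half-plane it is continued at the strut by reflection, which section IV A shows to be the limit $L\to0$.

### B. Stability of the Sitnikov orbit

**Theorem 2.** *For all black-hole parameters and all $f_0<E^2<1$, the Sitnikov orbit is hyperbolic. Its monodromy matrix $\mathcal M$ for vertical perturbations at fixed $E$ and $L=0$, taken from one passage at the strut to the next, satisfies*

$$\operatorname{tr}\mathcal M\ \ge\ 2+\frac{4\pi^2M(R-2M)^2}{(R+2M)^3}. \tag{9}$$

The proof brings the variational equation to a form with positive coefficients.

**The variational equation.** The surface $z=0$, $\phi=0$ is fixed by an isometry, so it is totally geodesic. Its metric is $-f\,dt^2+d\lambda^2/f$. The tidal tensor $\mathcal K$ along the orbit therefore splits into a tangential component $f_{\lambda\lambda}/2$ and a normal block.

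For the unit normals write $\nabla_\tau e_\phi=b\,e_z$ and $\nabla_\tau e_z=-b\,e_\phi$. The Killing vector $\partial_\phi=re_\phi$, with $r=\rho/\sqrt f$, is a Jacobi field. This gives

$$\mathcal K_{\phi\phi}=b^2-\ddot r/r,\qquad \mathcal K_{z\phi}=-\dot b-2b\dot r/r .$$

A Jacobi field $\eta e_z+me_\phi$ which preserves $L$ has zero Wronskian with $\partial_\phi$, that is, $(m/r)^{\cdot}=2b\eta/r$. Its vertical equation then reduces to

$$\ddot\eta=-(\mathcal K_{zz}+3b^2)\eta .$$

Here $m/r=\delta\phi$ and $\eta=e^\gamma f^{-1/2}\delta z$. Comparison with $\delta\dot\phi=-fE\omega_z\delta z/\rho^2$ yields $b=-E\chi_\lambda/(2f)$.

On the plane, the electric and magnetic fields are vertical. In the static frame $(t,\rho,\phi,z)$ the Ricci tensor is thus $\Psi\,\mathrm{diag}(1,1,1,-1)$, and $\operatorname{tr}\mathcal K=\Psi(2E^2/f-1)$. Eliminating $\mathcal K_{zz}$, we obtain

$$\ddot\eta=-\left[\frac{\ddot r}{r}-\frac{f_{\lambda\lambda}}2+\frac{E^2\chi_\lambda^2}{2f^2}+\Psi\left(\frac{2E^2}{f}-1\right)\right]\eta .$$

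Now put $\eta=G\theta$ with $G=\sqrt N/x$. By (8), any function $F(x)$ satisfies $\ddot F=(E^2-f)F_{\lambda\lambda}-f_\lambda F_\lambda/2$. It follows that

$$(G^2\dot\theta)^{\cdot}=q\,\theta,\qquad q=-\frac{x^2}{D}(\zeta I+J),\qquad \zeta=\frac{E^2}{f}-1, \tag{10}$$

where

$$I=\frac{N^2}{x^4}\left[\frac{G_{\lambda\lambda}}G+\frac{r_{\lambda\lambda}}r+\frac{\chi_\lambda^2}{2f^2}+\frac{2\Psi}f\right],\qquad
J=\frac{N^2}{x^4}\left[-\frac{f_{\lambda\lambda}+f_\lambda(\ln Gr)_\lambda}{2f}+\frac{\chi_\lambda^2}{2f^2}+\frac\Psi f\right].$$

To evaluate these, let primes denote $d/dx$ and set

$$n_1=\frac{N'}{2N},\qquad n_2=\frac{D'}{2D},\qquad \psi=n_1-n_2,\qquad s=\frac{P'}{2x}.$$

The value of $|\mathcal E_x|$ in (5) gives $\chi'^2/f^2=16/N-4\psi^2$. Then

$$\begin{aligned}
I&=s+4x^2-xs\left(\frac2x+4n_1-3n_2\right)+P\left(n_2'-n_2^2+\frac{4n_1}x+\frac8N\right)+\frac{8\kappa^2x^2}N,\\
J&=-2xs\psi-P\left[\psi'+\psi(2n_1-3n_2)-\frac8N\right]+\frac{4\kappa^2x^2}N .
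\end{aligned}$$

Equation (1) is equivalent to $\kappa^2=ys-P-N$. Moreover, $n_1'+2n_1^2=(6x^2-2)/N$ and $n_2'+2n_2^2=6u^2/D$. With $h=xn_2=2\xi u^4/D$ and $v=P/x^2$, we arrive at

$$\begin{aligned}
I&=-4x^2+s(3h-1)+3h(\xi-h)v,\\
J&=-4x^2+2hs+v\left[3h\xi-5h^2+\frac{10x^2y(h-1)}{N}\right].
\end{aligned}\tag{11}$$

**Positivity of $q$.** We claim that

$$I\le\frac{(y-v)y^2}{u^4},\qquad J\le-4\xi\left(1+\frac{y-v}{u}\right). \tag{12}$$

Since $v=(y-k_1)(y+k_2)/x^2$, with $k_2<1$ and $k_1\ge\epsilon^2$, we have $0\le v\le y-\epsilon^2$. Also

$$\tfrac12<\xi<1,\qquad \tfrac45<h\le2\xi,\qquad s=x^2+v-\frac{\alpha^2\sigma^2}{x^2}\le x^2+v .$$

Both expressions in (11) increase with $s$. They are therefore bounded above by

$$\begin{aligned}
\bar I&=x^2(3h-5)+v(3h-1+3h\xi-3h^2),\\
\bar J&=x^2(2h-4)+v\left[2h+3h\xi-5h^2+10x^2y(h-1)/N\right].
\end{aligned}$$

At fixed $x$ and $\epsilon$, these bounds and the right sides of (12) are affine in $v$. It suffices to check the two endpoints.

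For $v=0$, the inequality $h\le2\xi$ gives

$$\bar I\le\frac{x^2(x-5)}u\le\frac{(x-1)^3}{u}=\frac{y^3}{u^4},\qquad \bar J\le-4\xi x=-4\xi\left(1+\frac yu\right).$$

For $v=y-\epsilon^2$, we have $x^2y=N+v$. Regarded as polynomials in $h$, both $\bar I$ and $\bar J$ are concave, so they lie below their tangents at $h=2\xi$. At that point,

$$\begin{aligned}
\bar I&=1-6\xi+\epsilon^2\left(1-\frac{6\xi}u\right), & \partial_h\bar I&=3x^2+v(3-9\xi)\ge-3x^2,\\
\bar J&=-4\xi\left(1+\frac{\epsilon^2}u\right)-\frac{10\xi^2\epsilon^2v}N, & \partial_h\bar J&=2x^2+v\left(2-17\xi+\frac{10x^2y}N\right)\ge-5v .
\end{aligned}$$

The actual value of $h$ satisfies $0\le2\xi-h\le2\xi\epsilon^2/u^4$. Using $3\xi^2\le u$ and $N\le x^2y\le\xi u^4$, we find

$$\bar I\le\epsilon^2\left(1-\frac{6\xi}u+\frac{6\xi^3}{u^2}\right)\le\epsilon^2\left(1-\frac{4\xi}u\right)=\frac{\epsilon^2y^2}{u^4},$$

$$\bar J\le-4\xi\left(1+\frac{\epsilon^2}u\right)-10\xi\epsilon^2v\left(\frac\xi N-\frac1{u^4}\right)\le-4\xi\left(1+\frac{\epsilon^2}u\right).$$

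This proves (12).

On a bound orbit, $0\le\zeta\le1/f-1=4xu^2/N\le4\xi u^3/y^2$. Hence (12) gives $\zeta I+J\le-4\xi$, and so

$$q\ge\frac{4\xi x^2}{D}>0. \tag{13}$$

**The trace.** We now use Lyapunov's classical series argument [11]. For the system $\dot\theta=\pi_\theta/G^2$, $\dot\pi_\theta=q\theta$, every term of the iterated-integral series for $\mathcal M$ is non-negative. Keeping the second-order term and applying the Cauchy–Schwarz inequality,

$$\operatorname{tr}\mathcal M-2\ge\oint\frac{d\tau}{G^2}\oint q\,d\tau\ge\left(\oint\frac{\sqrt q}{G}\,d\tau\right)^2\ge\left(4\int_\alpha^{x_E}\frac{\sqrt{\xi f}\,dx}{\sqrt{P(E^2-f)}}\right)^2 .$$

In the last integral, $\xi f\ge\alpha f_0/(\alpha+1)$ and $P\le2\alpha x^4(1/\alpha-1/x)$. By (5), $E^2-f\le4(1/x-1/x_E)$. Integration in the variable $1/x$ then gives

$$\int_\alpha^{x_E}\frac{dx}{\sqrt{P(E^2-f)}}\ge\frac{\pi}{\sqrt{8\alpha}} .$$

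Therefore $\operatorname{tr}\mathcal M-2\ge2\pi^2f_0/(\alpha+1)$, which implies (9). Since $\det\mathcal M=1$, the orbit is hyperbolic. ∎

The uniformity in $E$ is a relativistic effect. In Euler's problem of two equal fixed centers, the transverse exponent in the separating time is proportional to the square root of the binding energy, while the period in that time stays finite. The Newtonian trace thus tends to $2$ at the escape energy.

The restriction to black holes also matters. For a particle at rest at the center, (10) shows that $f_{zz}$ has the sign of $J$. When $a=0$, this value is $J=-4\alpha(\sigma^2+\alpha)/(\alpha+1)$. The formulas are analytic in $\sigma^2$, so for superextreme constituents with $\sigma^2<-\alpha$ the center is a minimum of $f$, and small oscillations stay confined near it.

## IV. Non-equatorial Geodesic Motion

### A. Passage near the strut

On the strut $\gamma$ takes a constant value $\gamma_0$. From (4),

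$$e^{\gamma_0}=\frac{(R^2-4M^2)(R+2M)^2}{R^2\left[(R+2M)^2+4Q^2\right]}=\frac1{1+4\mathcal F},$$

where $\mathcal F$ is the interaction force found in [2].

**Theorem 3.** *Consider a radial equatorial geodesic, timelike or null, which reaches the strut with non-zero speed. Let a sequence of geodesics have initial data converging to its own, with $L\to0^\pm$. Their $(\rho,z)$ projections converge to the reflected curve, and the azimuth they sweep while passing the strut tends to*

$$\Delta\phi=\pm\frac{\pi}{1+4\mathcal F}. \tag{14}$$

*For each $f_0<E^2<1$ and all sufficiently small $L\ne0$, the Sitnikov orbit continues to a hyperbolic periodic orbit of the $(\rho,z)$ motion which avoids the strut.*

*Proof.* We unroll the cone, as is customary for cosmic strings [12]. Near the center, $f$, $\gamma$ and $\omega$ are analytic in $(\rho^2,z)$, with $f>0$. On the axis, $\gamma=\gamma_0$ and $\omega=0$.

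Put $\phi=e^{\gamma_0}\tilde\phi$ and $X+iY=\rho e^{i\tilde\phi}$. Then

$$e^{2\gamma}d\rho^2+\rho^2d\phi^2=e^{2\gamma_0}(dX^2+dY^2)+\frac{e^{2\gamma}-e^{2\gamma_0}}{\rho^2}(X\,dX+Y\,dY)^2,$$

$$\omega\,d\phi=e^{\gamma_0}\frac{\omega}{\rho^2}(X\,dY-Y\,dX).$$

The resulting metric is analytic at $X=Y=0$ and has the same local geodesics away from the axis. Its radial geodesic crosses the axis transversally. Neighboring geodesics therefore sweep $\Delta\tilde\phi\to\pm\pi$, with the sign of $L$. This gives (14).

The same extension shows that the return map to a section $\rho=\text{const}>0$ is smooth in $L$ across $L=0$. Its fixed point is hyperbolic by Theorem 2, so it persists. For $L\neq0$, the centrifugal term in (6) keeps the orbit off the axis. ∎

This gives an invariant form to the effect conjectured in [3]. A photon passing the strut is turned in azimuth by $\pi(1-e^{\gamma_0})$, in opposite directions according to the side on which it passes. For the example $R=3$, $M=a=Q=1$ of [3], the angle is $136\pi/261$. The orbits that continue the Sitnikov oscillation are rosettes, with an azimuthal advance per period close to (14).

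### B. Circular orbits and the ISCO

By symmetry we may take $a>0$ and $L>0$, so that the particle rotates against the lower hole. Let $U(\rho,z;L)$ be the future-directed solution $E$ of (6) with $p_\rho=p_z=0$ and $\delta=1$. Circular geodesics are the critical points of $U$. We call them stable when they are non-degenerate minima.

**Theorem 4.** *(a) For large $L$ there is a family of stable circular geodesics with*

$$\rho\simeq\frac{L^2}{2M},\qquad z\simeq-\frac{6\epsilon L}{\rho^2}. \tag{15}$$

*Every continuous family of circular geodesics containing these lies entirely in $z<0$.*

*(b) Fix $M,a,Q$ with $a^2+Q^2<M^2$. For large $R$, the family remains stable from infinity down to a first marginal orbit. As $R\to\infty$, this orbit converges, in coordinates centered on the lower hole, to the retrograde ISCO of the Kerr–Newman black hole with these parameters.*

In (15), $\epsilon=Ma(R^2-4M^2)/\{2[M(R+2M)+Q^2]\}$. The proof of (b) follows the family through the weak-field zone, past a Newtonian bifurcation, and into the neighborhood of the hole.

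**The weak-field zone.** Let $d_1,d_2$ be the Euclidean distances to $(0,\alpha)$ and $(0,-\alpha)$, and let $d=\min(d_1,d_2)$. For fixed $a$ and $Q$, the quantities $K$, $k_2$, $\epsilon/\alpha$ and the coefficients of $p_1-p_2$ and $q_1+q_2$ in $C$ stay bounded as $\alpha\to\infty$. Moreover $|q_i|\le1$, $|p_1-p_2|\le2\alpha$ and $p_i=d_i+O(1/d)$.

For large $d$, Eq. (2) therefore gives

$$\mathcal E=1-\frac2{d_1}-\frac2{d_2}+O(d^{-2}),\qquad \Phi=O(d^{-1}),\qquad \omega=O(d^{-1}).$$

These estimates are uniform for large $\alpha$, and each derivative gains a factor $1/d$. The last one follows by integrating (3) along a circle about the nearer hole, starting on the outer axis where $\omega=0$.

Now measure lengths in units of $\beta=L^2$, and let $\hat\alpha=\alpha/\beta$. Then

$$W:=\beta(U-1)=W_0+O(\beta^{-1}),\qquad W_0=\frac1{2\rho^2}-\frac1{d_1}-\frac1{d_2}. \tag{16}$$

The part of $W$ odd in $z$ comes from the term $LE\omega/\rho^2$ and is $O(\beta^{-3/2})$. Both estimates hold with derivatives, uniformly in $\hat\alpha$, wherever the scaled $\rho$ and $d$ are bounded away from $0$ and $\infty$.

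**Proof of (a).** As $\hat\alpha\to0$, the function $W_0$ tends to a Kepler potential with a non-degenerate minimum at $\rho=1/2$, $z=0$. The implicit function theorem gives the family. In unscaled variables, on the plane,

$$U_z=-\frac{L\chi_\rho}{\rho}>0. \tag{17}$$

At large distance $U_z\simeq12\epsilon L/\rho^5$ and $U_{zz}\simeq2/\rho^3$, which yields (15).

No circular geodesic lies in the plane. For $L\ne0$ this is Theorem 1, and for $L=0$ it follows from $f_x>0$. A continuous family therefore cannot leave $z<0$.

**Proof of (b).** We first describe the minima of $W_0$. Its critical points have $|z|<\hat\alpha$. Let $\vartheta_i$ be the acute angle between the axis and the line to center $i$, and put $c_i=\cos\vartheta_i$ and $\Lambda=d_1^{-3}+d_2^{-3}$.

The vertical equilibrium condition is $c_1-c_1^3=c_2-c_2^3$. Thus either $c_1=c_2$ or $c_1^2+c_1c_2+c_2^2=1$. Using the radial condition $\rho^{-4}=\Lambda$, the Hessian has trace $2\Lambda$ and determinant

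$$\Lambda^2-9\left|\frac{c_1e^{-i\vartheta_1}}{d_1^3}+\frac{c_2e^{i\vartheta_2}}{d_2^3}\right|^2=\Lambda^2(1-9c_1^2c_2^2). \tag{18}$$

The planar orbits are thus stable for $\rho>\sqrt2\,\hat\alpha$. On the non-planar branch, $1-3c_1c_2=(c_1-c_2)^2>0$, so it is stable throughout.

Non-degeneracy makes $\hat\alpha$ a monotone parameter on each stable piece. The minima in $z\le0$ therefore form one curve. It is planar for $\hat\alpha\le\hat\alpha_c$ and non-planar for $\hat\alpha>\hat\alpha_c$, and it is degenerate only at $\hat\alpha_c$. Its limits at $\hat\alpha=0$ and $\hat\alpha=\infty$ are non-degenerate Kepler orbits.

By compactness and (16), outside any fixed neighborhood of $\hat\alpha_c$ this curve continues uniquely to stable orbits of the dihole, for all $\beta$ above a constant $\beta_0$.

Near $\hat\alpha_c$, the scale $\beta$ is comparable to $\alpha$ and $W_{\rho\rho}>0$. Minimize $W$ over $\rho$ to obtain a function $w(z)$, and put $g=w'$. The Newtonian limit $w_0$ is even. By (18), $w_0''$ is positive and exactly of order $z^2$ at its non-zero critical points. Hence $w_0''''(0)>0$ at $\hat\alpha_c$.

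For small fixed $z_0$, for $\hat\alpha$ near $\hat\alpha_c$ and for large $\beta$, we thus have $g'''>0$ on $|z|\le z_0$ and $g(-z_0)<0$. Since $\epsilon\simeq a\alpha$, Eq. (17) and the bound on the odd part of $W$ give

$$g(0)\ge c\,\beta^{-3/2},\qquad |g''(0)|\le c'\beta^{-3/2},$$

with positive constants $c,c'$. Choosing $z_0^2<2c/c'$, we get for $-z_0\le z<0$

$$zg'(z)-g(z)=-g(0)+\int_0^z t\,g''(t)\,dt\le-g(0)+\tfrac12g''(0)z^2<0 .$$

Every zero of $g$ in $(-z_0,0)$ therefore has $g'>0$, so there is exactly one. It is a non-degenerate minimum, and by uniqueness it joins the two pieces already constructed. The family thus passes the bifurcation without losing stability.

It remains to treat $\beta\le\beta_0$. Let $\alpha\to\infty$ with $\rho$ and $z+\alpha$ fixed. Equation (2) gives

$$A/p_1\to p_2+iaq_2,\qquad B/p_1\to1,\qquad C/p_1\to-Q .$$

This is the Kerr–Newman solution with spin $-a$ and charge $-Q$. By (3), $f$ and $\omega$ converge with derivatives on compact sets outside its ergoregion, where the retrograde orbits lie.

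We use the known properties of these orbits [13]. They are radially stable outside an ISCO radius $r_*$ and radially unstable just inside it. They are bound near and beyond $r_*$. They are also vertically stable there, since Carter's polar potential [14] has restoring coefficient $L^2+a^2(1-E^2)>0$.

At $r_*$ we have $U_{zz}>0$ and $U_{\rho L}=d\Omega/d\rho\ne0$, where $\Omega$ is the orbital angular velocity. The equations $U_\rho=U_z=0$ consequently define a regular curve through $r_*$, which persists for large $R$.

For any $\Delta>0$ and sufficiently large $R$, the Hessian along this curve is positive definite down to $r_*+\Delta$ and becomes indefinite before $r_*-\Delta$. The first marginal orbit therefore converges to $r_*$. ∎

The inner edge of the stable family that comes from infinity thus has a circumferential radius which stays bounded as the holes are separated. The theorem does not exclude other stable families, such as prograde orbits close to the upper hole.

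## V. Concluding Remarks

In this paper, we have determined all equatorial timelike and null geodesics of the rotating dihole. Although $\omega$ vanishes on the plane, its normal derivative never does, so only radial motion stays there.

Among these orbits, the Sitnikov oscillation is hyperbolic for every spin, charge, separation and bound energy in the black-hole range. Its instability per passage remains bounded below up to the escape energy. With a small angular momentum it becomes a hyperbolic rosette, whose azimuthal advance measures the force in the strut.

The circular orbits coming from infinity form a curved sheet on the side of the retrograde hole, for all separations. We have located its inner stable edge only in the wide limit, without an explicit threshold on $R$. Its position for close binaries, and the classification of general non-equatorial geodesics, remain open.
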